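\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{corollary}[thm]{Corollary}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}

\title{On Thomassen's weak linkage conjecture and path-pairable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{weakly $k$-linked} if any $k$ pairs of its vertices can be joined by edge-disjoint paths. Thomassen conjectured in 1980 that $k$-edge-connectivity suffices for this when $k$ is odd, and Okamura proved it for pairs involving at most six distinct vertices. We prove it for up to $\sqrt{k}/24$ distinct vertices, and more generally for $\tau$ distinct vertices whenever one of them lies in at least $1100\tau$ pairs. We also show that path-pairable graphs in any class of bounded expansion have a vertex of linear degree.
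\end{abstract}

\section{Introduction}

We are concerned with conditions under which prescribed pairs of vertices in a network can be joined by edge-disjoint paths. Given pairs $\{s_1,t_1\},\dots,\{s_k,t_k\}$ of vertices of a graph $G$, with $s_i\ne t_i$, a \emph{linkage} is a family of edge-disjoint paths $P_1,\dots,P_k$ in which $P_i$ joins $s_i$ to $t_i$. The vertices appearing in the pairs are the \emph{terminals}. Different pairs may intersect or coincide. If every family of $k$ pairs has a linkage, then $G$ is \emph{weakly $k$-linked}. If $G$ has even order and every partition of its vertex set into pairs has a linkage, then $G$ is \emph{path-pairable}, a notion due to Csaba, Faudree, Gy\'arf\'as, Lehel and Schelp~\cite{CS}.

Gir\~ao, M\'esz\'aros, Popielarz and Snyder~\cite{GMPS} contrast these two notions in their work on path-pairable planar graphs. A star of even order is path-pairable, whereas a weakly $k$-linked graph has to be $k$-edge-connected. The central conjecture on weak linkages, made by Thomassen~\cite{Th}, says that for odd $k$ this trivial necessary condition is sufficient.

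\begin{conjecture}\label{conj}
If $k$ is odd, then every $k$-edge-connected graph is weakly $k$-linked.
\end{conjecture}

Following work of Hirata, Kubota and Saito~\cite{HKS} and of Okamura~\cite{Ok2}, Huck~\cite{Hu} proved that edge-connectivity $k+1$ suffices for odd $k$. Assem and Richter~\cite{AR} recently extended this to infinite graphs. At the conjectured connectivity, the closest earlier result that we know is the following theorem of Okamura~\cite{Ok1}, which contains the case $k=3$.

\begin{thm}\label{thm:okamura}
If $k$ is odd and $G$ is $k$-edge-connected, then any $k$ pairs with at most six terminals have a linkage.
\end{thm}

(Her theorem in fact only asks for $k$ edge-disjoint paths between the two vertices of each pair.) Our main theorem reaches the conjectured connectivity with an unbounded number of terminals, and this number may even be linear in $k$.

\begin{restatable}{thm}{thmMain}\label{thm:main}
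Let $k$ be odd, let $G$ be $k$-edge-connected, and let $k$ pairs with $\tau$ terminals be given. If some vertex lies in at least $1100\tau$ of the pairs, then the pairs have a linkage.
\end{restatable}

Some terminal always lies in at least $2k/\tau$ pairs, so we obtain the following.

\begin{corollary}\label{cor}
If $k$ is odd and $G$ is $k$-edge-connected, then any $k$ pairs with at most $\sqrt{k}/24$ terminals have a linkage.
\end{corollary}

Thus, for every fixed number of terminals, Conjecture~\ref{conj} holds for all but finitely many $k$. We do not prove the conjecture in full. The remaining obstacle is described in the last section.

The constant $1100$ can certainly be lowered, but the hypotheses on connectivity and parity are sharp. For the former, take $k$ copies of one pair. For the latter, let $k$ be even, replace each edge of a $4$-cycle by $k/2$ parallel edges, and take $k-1$ copies of one diagonal pair and one copy of the other. A linkage would use all $2k$ edges. This is impossible, as each vertex has even degree and is the end of an odd number of paths.

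Our second result concerns sparse graphs. It is shown in~\cite{GMPS} that path-pairable planar graphs have linear maximum degree, and it is conjectured there that the same holds for graphs with no $K_t$ minor. That conjecture can now be deduced from the edge separator theorems of Laso\'n and Sulkowska~\cite{LS} and of Joret, Lochet and Seweryn~\cite{JLS}. We show that small separators are not needed.

\begin{restatable}{thm}{thmSparse}\label{thm:sparse}
For every class of simple graphs of bounded expansion there is $c>0$ such that each path-pairable graph $G$ on $n$ vertices in the class has $\Delta(G)\ge cn$.
\end{restatable}

This applies to graphs with no $K_t$ minor, and also to graphs with no subdivision of $K_t$ (see~\cite{NO}), which for $t\ge5$ include all cubic expanders.

\subsection{Organization}
The next section contains the short proof of Theorem~\ref{thm:sparse}. In the third section we prove Theorem~\ref{thm:main} by way of three lemmas. Apart from textbook results on flows, cuts and partial orders, that proof uses only Mader's splitting theorem. We end with some remarks and an open problem.

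\subsection{Notation}
Graphs are finite and loopless, and outside Section~\ref{sec:sparse} they may have multiple edges. We write $V$ for the vertex set. For $X\subset V$, we let $d(X)$ be the number of edges with exactly one end in $X$, and we say that these edges \emph{cross} $X$. The same count in another graph or in a walk $W$ is denoted by $d_W(X)$. We use the inequality $d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y)$ freely.

Each pair has two \emph{ends}, and we keep ends of different pairs distinct even when they are at the same vertex. The number of ends in $X$ is $\mu(X)$, so that $\mu(V)=2k$. For a subfamily $\mU$ of the pairs, $\mu_{\mU}(X)$ counts only the ends of pairs in $\mU$.

\section{Sparse Path-Pairable Graphs}\label{sec:sparse}

We need the weak colouring numbers of Kierstead and Yang~\cite{KY}. Given a linear order on $V$, let $W_r(x)$ be the set of vertices $z$ for which there is an $x$--$z$ path of length at most $r$ whose least vertex is $z$. Then $\wcol_r(G)$ is the minimum of $\max_x|W_r(x)|$ over all orders. By a theorem of Zhu~\cite{Zhu}, a class has bounded expansion if and only if $\wcol_r$ is bounded on it for each $r$. Let us recall the statement to be proved.

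\thmSparse*

\begin{proof}
As in~\cite{GMPS}, we pair vertices using an auxiliary graph of large minimum degree, and use the fact that few paths of a linkage can be long. Since $e(G)\le\wcol_1(G)\,n$, there are integers $a$ and $w$, depending only on the class, with $e(G)\le an$ and $\wcol_{4a}(G)\le w$. Fix an order witnessing the latter, and write $W(x)=W_{4a}(x)$. Call a vertex \emph{popular} if it lies in more than $n/(2w)$ of the sets $W(x)$. There are at most $2w^2$ popular vertices.

Join $x$ and $y$ in an auxiliary graph if every vertex of $W(x)\cap W(y)$ is popular. This graph has minimum degree at least $n/2$, and so it has a perfect matching. Consider a linkage in $G$ for this matching. At most $n/4$ of its paths have length greater than $4a$. If the path joining $x$ and $y$ has length at most $4a$, then its least vertex lies in $W(x)\cap W(y)$, and hence is popular. So at least $n/4$ edge-disjoint paths contain an edge at a popular vertex, and $\Delta(G)\ge n/(8w^2)$.
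\end{proof}

\section{The Proof of Theorem~\ref{thm:main}}

We shall choose two vertices $u$ and $v$, called \emph{hubs}, and join all but at most five of the pairs by sending both of their ends to the same hub. Three lemmas prepare for this: the first makes the graph small, the second chooses the hubs, and the third distributes the pairs between them. The following inequality will be used several times.

\begin{fact}\label{fact}
Let $G$ be $k$-edge-connected and let $m\ge2$. Suppose that $Y_1,\dots,Y_m\subset V$ have a common vertex, and that each contains a vertex lying in none of the others. Then $\sum_i d(Y_i)\ge(2m-2)k$.
\end{fact}

\begin{proof}
Put $I(x)=\{i:x\in Y_i\}$. Consider the sets $\{x:I(x)=\{i\}\}$ for $1\le i\le m$ and $\{x:|I(x)|\ge j\}$ for $3\le j\le m$. These are $2m-2$ nonempty proper subsets of $V$. It suffices to check that an edge $xy$ crosses at most $|I(x)\triangle I(y)|$ of them. Assume $|I(x)|\le|I(y)|$. If $|I(y)|\le1$, then it crosses exactly $|I(x)\triangle I(y)|$. Otherwise it crosses at most $|I(y)|-|I(x)|$.
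\end{proof}

To \emph{split off} two edges $xy,xz$ at $x$ is to replace them by an edge $yz$, or simply to delete them if $y=z$. Mader's theorem~\cite{Ma} (see also~\cite{Fr}) says that if $x$ is a vertex of degree other than $3$ in a $2$-edge-connected graph, then some two edges at $x$ can be split off without changing the maximum number of edge-disjoint paths between any two other vertices. By repeating this, we can remove a vertex of even degree altogether.

Say that $G'$ is \emph{immersed} in $G$ if $V(G')\subset V(G)$ and the edges of $G'$ can be represented by edge-disjoint paths of $G$ with the same ends. This relation is transitive, and a linkage in $G'$ gives a linkage in $G$. Our first lemma uses standard reductions.

\begin{lemma}\label{lem:small}
Let $k\ge3$ be odd, let $G$ be $k$-edge-connected, and let $T$ be a set of $\tau$ vertices, where $2\le\tau\le2k$. Then some $k$-edge-connected graph that contains $T$ and has at most $6\tau$ vertices is immersed in $G$.
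\end{lemma}

\begin{proof}
Replace $G$ by an immersed $k$-edge-connected graph containing $T$ for which $|V|+|E|$ is least. We may assume that $V\ne T$. By Mader's theorem all degrees are at most $k+1$, and the vertices outside $T$ have odd degree. So they have degree exactly $k$.

We claim that if $X\subsetneq X'$ and $d(X)=d(X')=k$, then $X'\setminus X$ meets $T$. Suppose not, and put $Z=V\setminus X'$. Take $k$ edge-disjoint paths from $X$ to $Z$ with interiors in $X'\setminus X$. They use every edge crossing $X$ or $Z$. Replace each path by one edge and delete $X'\setminus X$. This does not change the value of $d$ on subsets of $X$ or of $Z$. If neither $Y$ nor its complement is such a subset, then in the new graph
\[
d(Y)\ge d(Y\cap X)+d(Y\cup X)-d(X)=d(Y\cap X)+d(Z\setminus Y)-k\ge k.
\]
So the new graph is $k$-edge-connected, contrary to minimality.

Fix $z\in T$. Let $\mF$ consist of the sets $X\not\ni z$ with $d(X)=k$ and $2\le|X|\le|V|-2$. Any two members of $\mF$ are nested or disjoint. Indeed, otherwise submodularity gives $d(X\cap Y)=d(X\setminus Y)=k$, which makes $d(X)$ even. Every member of $\mF$ meets $T$, by the claim applied to it and to one of its vertices. The claim also shows that different members have different intersections with $T$. Hence $|\mF|\le2\tau-3$.

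Every edge $xy$ with $x,y\notin T$ crosses a member of $\mF$. For otherwise any two vertices outside $\{x,y\}$ are joined by $k$ edge-disjoint paths in $G-xy$. As $x$ and $y$ have even degree in that graph, Mader's theorem would allow us to remove them both. Summing the degrees outside $T$, we conclude that
\[
k|V\setminus T|\le(k+1)\tau+2k(2\tau-3)\le5k\tau.\qedhere
\]
\end{proof}

The second lemma says that, whichever vertex is the first hub, a second can be found so that all $2k$ ends can be sent to the two hubs with room to spare.

\begin{lemma}\label{lem:hubs}
Let $k$ pairs be given in a $k$-edge-connected graph, and let $u$ lie in $q$ of them. Then there is a vertex $v\ne u$ such that $d(X)\ge\mu(X)+q/2$ for every nonempty $X\subset V\setminus\{u,v\}$.
\end{lemma}

\begin{proof}
Call a set $Y$ with $u\in Y\ne V$ \emph{bad} if $d(Y)+\mu(Y)<2k+q/2$. We need a vertex $v\ne u$ that lies in no bad set. If there is none, take a minimal cover $Y_1,\dots,Y_m$ of $V$ by bad sets. Then $m\ge2$, and Fact~\ref{fact} gives
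\[
\sum_i\bigl(d(Y_i)+\mu(Y_i)\bigr)\ge(2m-2)k+2k+(m-1)q\ge m(2k+q/2),
\]
a contradiction.
\end{proof}

From now on, a \emph{cut} is a set $X$ with $u\in X$ and $v\notin X$. A pair sent to $u$ needs an edge crossing $X$ for each of its ends outside $X$, and a pair sent to $v$ needs one for each of its ends inside $X$. If we could send half of every pair to each hub, we would need exactly $k$ edges across every cut. Our last lemma, which is the heart of the proof, rounds this without overloading any cut.

\begin{lemma}\label{lem:assign}
Let $k$ be odd, let $G$ be a $k$-edge-connected graph on $n$ vertices with $k>172n$, and let $u\ne v$ be vertices. Then any $k$ pairs can be partitioned into families $\mU,\mV,\mR$ such that $|\mR|\le5$, and $\mR$ has a linkage whose union $R$ satisfies
\begin{equation}\label{eq:load}
\mu_{\mU}(V\setminus X)+\mu_{\mV}(X)+d_R(X)\le d(X)\qquad\text{for every cut }X.
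\end{equation}
\end{lemma}

Here is an outline. Only cuts of size close to $k$ matter, and we show that the vertices can be arranged in two sequences, each of which meets every such cut in an initial segment. After some pairs have been cancelled against one another, the rest fall into five classes. Each class is served by one $u$--$v$ path together with capacity left over by a $u$--$v$ flow of value $k$; it is here that we need $k$ to be odd. Within each class we assign the pairs to the hubs alternately, joining at most one of them directly.

\begin{proof}
We call the contribution of a family of pairs to the left side of~\eqref{eq:load} its \emph{load} on $X$.

View the pairs as the edges of a multigraph on $V$. As long as the unassigned pairs contain an even cycle, possibly of length two, put the pairs of this cycle alternately into $\mU$ and $\mV$. Their load on any cut equals their number. At most $2n$ pairs remain, since a multigraph with more edges has a bipartite subgraph with more than $n$ edges. However the remaining pairs are treated, the total load on a cut will be at most $k+2n+5n$. It therefore suffices to ensure~\eqref{eq:load} for cuts with $d(X)\le k+7n$, which we call \emph{narrow}.

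Write $x\preceq y$ if every narrow cut containing $y$ contains $x$. This is a preorder, and $u\preceq x\preceq v$ for all $x$. We call its equivalence classes \emph{atoms}. Let $D$ be the digraph with one edge from $x$ to $y$ for each edge $xy$ of $G$ with $x\preceq y$. An edge of $G$ inside an atom thus appears in both directions, and no edge of $D$ enters a narrow cut.

\begin{claim}\label{claim:down}
Every down-set $Z$ of $\preceq$ satisfies $d(Z)\le k+28n$. At least $k/2-14n$ edges of $D$ enter each nonempty set avoiding $u$, and at least as many leave each nonempty set avoiding $v$.
\end{claim}

\begin{proof}
Let $A_y=\{x:x\preceq y\}$. If $A_y\ne V$, write it as the intersection of as few narrow cuts as possible. There are at most two, since otherwise Fact~\ref{fact}, applied to the complements of three of them, gives $3(k+7n)\ge4k$. By submodularity, $d(A_y)\le k+14n$. A nonempty proper down-set $Z$ is a union of such sets, all containing $u$. As $3(k+14n)<4k$, Fact~\ref{fact} shows that it is a union of at most two of them. So $d(Z)\le k+28n$.

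Now let $X$ be nonempty with $u\notin X$. Choose $y$ minimal in $X$ and put $Y=X\cap A_y$, which is contained in the atom of $y$. Every edge between $A_y\setminus Y$ and $Y$ gives an edge of $D$ entering $X$. The number of these is
\[
\tfrac12\bigl(d(Y)+d(A_y\setminus Y)-d(A_y)\bigr)\ge k/2-14n.
\]
The last assertion is symmetric.
\end{proof}

Write $x\leadsto y$ if more than $5n$ edges of $D$ enter every set that contains $y$ but not $x$. This too is a preorder, and $x\leadsto y$ implies $x\preceq y$. By Claim~\ref{claim:down}, $u\leadsto x\leadsto v$ for all $x$.

\begin{claim}\label{claim:width}
No three vertices are pairwise incomparable under $\leadsto$.
\end{claim}

\begin{proof}
Suppose that $x_1,x_2,x_3$ are. List the atoms in a linear order extending $\preceq$, and number the three vertices so that their atoms are in weakly increasing order. Let $K$ be the atom of $x_2$, let $Z^-$ be the union of the earlier atoms, and put $Z^+=Z^-\cup K$. For $i<j$, choose a set $S_{ij}$ that contains $x_j$ but not $x_i$ and is entered by at most $5n$ edges of $D$. Put
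\[
V_1=V\setminus(S_{12}\cup S_{13}),\qquad V_3=S_{13}\cap S_{23},\qquad V_2=V\setminus(V_1\cup V_3).
\]
These sets partition $V$, and $x_i\in V_i$. At most $10n$ edges of $D$ leave $V_1$ and at most $10n$ enter $V_3$. In particular, at most $20n$ edges of $G$ inside $K$ join different parts.

Charge each edge crossing $Z^-$ to its end outside $Z^-$, and each edge crossing $Z^+$ to its end inside $Z^+$. By Claim~\ref{claim:down} the total charge is at most $2k+56n$. If $V_i$ meets $K$, as $V_2$ does, then it receives at least $d(V_i\cap K)-20n\ge k-20n$.

If $V_1$ misses $K$, then $V_1\cap Z^-$ contains $x_1$ but not $v$. So at least $k/2-14n$ edges of $D$ leave it, and all but at most $10n$ of them end in $V_1\setminus Z^+$. Each of these is charged to $V_1$ twice. Thus in either case $V_1$ receives at least $k-48n$, and by symmetry so does $V_3$. Hence $3k-116n\le2k+56n$, contradicting $k>172n$.
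\end{proof}

By Dilworth's theorem, $V\setminus\{u,v\}$ can be partitioned into two sequences, possibly empty, each increasing under $\leadsto$. Add $u$ to the start and $v$ to the end of both. We regard the results as abstract paths $L_1,L_2$, and call them \emph{lanes} and their edges \emph{links}. Links need not be edges of $G$. A narrow cut meets each lane in an initial segment, and so is crossed by exactly one link of each.

Next, fix $k$ edge-disjoint $u$--$v$ paths in $G$ and direct them towards $v$. Call their edges \emph{arcs} and all other edges of $G$ \emph{spare}. No arc enters $u$ or leaves $v$. For a cut $X$, the quantity $d(X)-k$ is the number of spare edges crossing $X$ plus twice the number of arcs entering $X$.

An edge between interior vertices of different lanes is a \emph{rung} if it is spare, and a \emph{cross arc} otherwise. A link of $L_i$ is \emph{open} if there are vertices $x$ before it and $y$ after it on $L_i$, with $(x,y)\ne(u,v)$, that are joined by a spare edge or by an arc from $y$ to $x$. For every narrow cut $X$ we then have
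\begin{equation}\label{eq:excess}
d(X)-k\ge\#\{\text{open links and rungs crossing }X\}+2\,\#\{\text{cross arcs entering }X\}.
\end{equation}
The open links join the vertices of each lane into intervals, which we call \emph{blocks}. For $x\notin\{u,v\}$, let $B(x)$ be the block containing $x$.

We now sort the unassigned pairs. Those with both ends on $L_1$ form a class $\mC_1$, and the others with both ends on $L_2$ form a class $\mC_2$. Each remaining pair has an end $s$ in the interior of $L_1$ and an end $t$ in the interior of $L_2$. Suppose that two of them, $\{s,t\}$ and $\{s',t'\}$, have $s$ no later than $s'$ and $t$ no later than $t'$. Put the first into $\mU$ and the second into $\mV$; their joint load on a narrow cut is at most $2$. When this is no longer possible, we can number the pairs that are left as $\{s_j,t_j\}$, $1\le j\le r$, so that
\[
s_1<s_2<\dots<s_r\ \text{ on }L_1,\qquad t_r<\dots<t_2<t_1\ \text{ on }L_2.
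\]

A \emph{transfer} from one lane to the other is a cross arc $(x,y)$ in that direction, or one of the degenerate transfers $(u,u)$ and $(v,v)$. Call $j$ \emph{forward} if there is a transfer $(x,y)$ from $L_1$ to $L_2$ with $x$ in or after $B(s_j)$ and $y$ in or before $B(t_j)$. Call $j$ \emph{backward} if there is a transfer $(x,y)$ from $L_2$ to $L_1$ with $x$ in or after $B(t_j)$ and $y$ in or before $B(s_j)$. The forward indices form an initial segment of $\{1,\dots,r\}$, and the backward indices form a final segment. Let $M$ be the interval of indices that are neither.

\begin{claim}\label{claim:rungs}
Either $B(s_j)$ meets a rung for every $j\in M$, or $B(t_j)$ meets a rung for every $j\in M$.
\end{claim}

\begin{proof}
Suppose that $i,j\in M$ and that neither $I=B(s_i)$ nor $J=B(t_j)$ meets a rung. Neither block contains a hub, because of the degenerate transfers. The links bounding $I$ and $J$ are not open, so all edges crossing $I$ or $J$ are arcs. As many arcs enter each of these sets as leave it. Since $k$ is odd, at least $(k+1)/2$ arcs enter each.

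No cross arc goes from a vertex in or after $I$ to a vertex in or before $J$, since $\min(i,j)$ is not forward. None goes from a vertex in or after $J$ to a vertex in or before $I$, since $\max(i,j)$ is not backward. Let $X$ be the cut consisting of the vertices before $I$ on $L_1$ and before $J$ on $L_2$. Using again that the bounding links are not open, we see that no arc enters $X$, and that every arc entering $I$ or $J$ comes from $X$. The first statement implies that exactly $k$ arcs leave $X$, and the second that at least $k+1$ do.
\end{proof}

By symmetry, assume the first alternative. Let $M'$ be the interval of all $j$ such that $B(s_j)=B(s_i)$ for some $i\in M$. The indices outside $M'$ split into a segment $\{1,\dots,a\}$ of forward indices and a segment $\{b,\dots,r\}$ of backward indices, where $a<b$ and either segment may be empty. Let $\mC_3,\mC_4,\mC_5$ be the classes of pairs indexed by $\{1,\dots,a\}$, $\{b,\dots,r\}$ and $M'$, respectively.

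Discard any empty classes. For each remaining class $\mC_i$ we define a connected graph $\Gamma_i$ containing $u$, $v$ and all the ends of $\mC_i$.
\begin{enumerate}
\item $\Gamma_1=L_1$ and $\Gamma_2=L_2$.
\item Let $(x,y)$ be a transfer showing that $a$ is forward. Then $\Gamma_3$ consists of the $u$--$v$ path that follows $L_1$ to $x$, takes the transfer, and follows $L_2$ from $y$. If $x<s_a$ we add the links from $x$ to $s_a$, and if $t_a<y$ we add those from $t_a$ to $y$. The added links lie in $B(s_a)$ before $s_a$ or in $B(t_a)$ after $t_a$.
\item $\Gamma_4$ is defined symmetrically from a transfer showing that $b$ is backward. Its added links lie in $B(t_b)$ before $t_b$ or in $B(s_b)$ after $s_b$.
\item $\Gamma_5$ consists of the path $L_2$, to which we add, for each of the distinct blocks $B(s_j)$ with $j\in M$, all its links and one rung meeting it.
\end{enumerate}
Each $\Gamma_i$ is a $u$--$v$ path with some open links and rungs added, and nothing is added to two of these graphs. The path crosses a narrow cut $X$ once, unless it contains a cross arc entering $X$, in which case it crosses three times. The cross arcs in $\Gamma_3$ and $\Gamma_4$ are different. So~\eqref{eq:excess} gives
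\begin{equation}\label{eq:budget}
\sum_i\bigl(d_{\Gamma_i}(X)-1\bigr)\le d(X)-k\qquad\text{for every narrow cut }X.
\end{equation}

In the next claim, the load of a pair joined by a walk $W$ is $d_W(X)$.

\begin{claim}\label{claim:class}
All but at most one of the pairs of $\mC_i$ can be assigned to $\mU$ and $\mV$, and the exceptional pair joined by a path of $\Gamma_i$ followed by a segment of a lane, so that the load of $\mC_i$ on every narrow cut $X$ is at most $|\mC_i|-1+d_{\Gamma_i}(X)$.
\end{claim}

\begin{proof}
If $|\mC_i|$ is even, add a dummy pair $\{u,v\}$. Its load is at least $1$ however it is treated, so it suffices to prove the bound for the enlarged class. Thus we have an odd number $h$ of pairs.

Since $\Gamma_i$ is connected, the $2h$ ends can be matched by edge-disjoint paths of $\Gamma_i$, possibly trivial: take a matching by paths of least total length. The pairs and these paths form alternating cycles. Call such a cycle even or odd according to its number of pairs. The number of odd cycles is odd. Declare one of them \emph{special}, and group the others into couples.

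We give each end a sign, so that the two ends of each path have opposite signs. On an even cycle we do this so that the two ends of every pair agree. On an odd cycle we can make them agree in all pairs but one, and we may choose both this \emph{mixed} pair and its positive end. We make these choices as follows.

For a couple of odd cycles, choose an end in each so that the two lie on a common lane. This is possible because one of the lanes contains an end of every pair of the class. Call these ends $x$ and $x'$, with $x$ no later than $x'$. Let their pairs be the mixed ones, with $x$ positive and $x'$ negative.

In the special cycle we seek a pair $\{p,p'\}$ such that the path $Q$ starting at $p$ has its other end $z$ on a common lane with $p'$. For $i\le2$ any pair will do. For $i\ge3$, colour each end by its lane, giving different colours to the two ends of the dummy pair. The colour changes along every pair of the odd cycle, so it also changes along one of its paths, and we take this path as $Q$. Let $\{p,p'\}$ be the mixed pair. Then $z$ and $p'$ have the same sign, which we choose to be negative if $z$ is no later than $p'$, and positive otherwise. Let $S$ be the segment of the lane between $z$ and $p'$.

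Fix a narrow cut $X$, and let $[x]$ be $1$ if $x\in X$ and $0$ otherwise. Our choice of sign gives $\sgn(z)[z]-\sgn(p')[p']=-d_S(X)$. The two ends of any path $P$ contribute at most $d_P(X)$ to $\sum_x\sgn(x)[x]$. Summing over the paths other than $Q$, we obtain
\begin{equation}\label{eq:signs}
\sum_{x\ne p,p'}\sgn(x)[x]\le d_{\Gamma_i}(X)-d_Q(X)-d_S(X),
\end{equation}
where $x$ runs over ends. Now reverse the signs of $x$ and $x'$ for every couple. Each reversal changes the left side by $2([x']-[x])\le0$, so~\eqref{eq:signs} still holds.

All pairs except $\{p,p'\}$ now have two ends of the same sign. Put the negative pairs into $\mU$ and the positive pairs into $\mV$. The signs sum to zero, so there are $(h-1)/2$ of each kind, and their load on $X$ is $h-1$ plus the left side of~\eqref{eq:signs}. Joining $p$ to $p'$ along $Q$ and $S$ proves the claim.
\end{proof}

Let $\mR$ consist of the exceptional pairs. By Claim~\ref{claim:class} and~\eqref{eq:budget}, the total load on each narrow cut $X$ is at most $d(X)$. It remains to turn the walks for $\mR$, of which there are at most five, into edge-disjoint paths of $G$.

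Apart from links, these walks contain at most $n-2$ rungs and two cross arcs, none of them in two walks. Reserve these edges and treat the walks in turn. Let $xy$ be a link of the current walk, with $x$ before $y$ on its lane. As $x\leadsto y$, there is a directed $x$--$y$ path in $D$ that avoids the reserved edges and the paths already constructed, since these are at most $5n$ edges of $G$ in all. Such a path never enters a narrow cut, so it crosses each narrow cut exactly as often as the link does. Replacing every link in this way gives a walk in $G$, and we take a path within it that has the same ends. The resulting paths are edge-disjoint, and the load on no narrow cut has increased. This proves Lemma~\ref{lem:assign}.
\end{proof}

We can now put the lemmas together. Once the pairs of $\mR$ have been joined, we are left with two flows, one for each hub. We combine them into a single flow and then separate them again. This is the classical method behind the two-commodity theorem of Rothschild and Whinston~\cite{RW} (see~\cite{Sch} for its extension to two stars). That theorem requires a parity condition, which we obtain by giving up a forest. Lemma~\ref{lem:small} keeps the forest small, and the surplus in Lemma~\ref{lem:hubs} pays for it.

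\thmMain*

\begin{proof}
By Lemma~\ref{lem:small}, we may assume that $G$ has $n\le6\tau$ vertices. Let $u$ lie in $q\ge1100\tau$ pairs, and note that $k\ge q>172n$. Take $v$ from Lemma~\ref{lem:hubs}, so that
\begin{equation}\label{eq:surplus}
d(X)\ge\mu(X)+6n\qquad\text{for every nonempty }X\subset V\setminus\{u,v\}.
\end{equation}
Take $\mU,\mV,\mR$ and $R$ from Lemma~\ref{lem:assign}, and obtain $G'$ from $G$ by deleting the edges of $R$, of which there are at most $5n$. Define an additive function on subsets of $V$ by
\[
\beta(X)=\mu_{\mV}(X)-\mu_{\mU}(X)+2|\mU|\,\mathbf{1}_{u\in X}-2|\mV|\,\mathbf{1}_{v\in X}.
\]
Then $\beta(V)=0$. If $X$ is a cut, then $\beta(X)=\mu_{\mU}(V\setminus X)+\mu_{\mV}(X)$, which lies between $0$ and $d_{G'}(X)$ by~\eqref{eq:load}. If $X$ avoids both hubs, then $|\beta(X)|\le\mu(X)\le d_{G'}(X)$ by~\eqref{eq:surplus}. Taking complements, we have $|\beta(X)|\le d_{G'}(X)$ for every $X$.

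By the max-flow min-cut theorem, some spanning subgraph of $G'$ has an orientation $F$ with $d_F^+(X)-d_F^-(X)=\beta(X)$ for all $X$. Here $d_F^+$ and $d_F^-$ count the edges leaving and entering. Choose $F$ with as many edges as possible. The other edges of $G'$ form a forest, since a cycle among them could be directed and added to $F$.

We claim that $d_F^-(X)\ge\mu_{\mU}(X)$ for every nonempty $X$ avoiding $u$. If $v\in X$, then
\[
d_F^-(X)\ge-\beta(X)=\mu_{\mU}(X)+\mu_{\mV}(V\setminus X).
\]
Suppose instead that $v\notin X$. As $F$ omits at most $6n$ edges of $G$, inequality~\eqref{eq:surplus} gives $d_F^+(X)+d_F^-(X)\ge\mu_{\mU}(X)+\mu_{\mV}(X)$. Subtracting the equation $d_F^+(X)-d_F^-(X)=\mu_{\mV}(X)-\mu_{\mU}(X)$ proves the claim.

By Menger's theorem, $F$ contains edge-disjoint directed paths from $u$ to the ends of the pairs in $\mU$, one for each end, where an end at $u$ gets a trivial path. Delete their edges. In what remains, out-degree minus in-degree is $\mu_{\mV}(\{x\})$ at every vertex $x\ne v$. So it contains edge-disjoint directed paths to $v$, one from each end of each pair in $\mV$. The two paths belonging to a pair meet at its hub, and their union contains a path joining that pair. Together with the linkage for $\mR$, these paths form the required linkage.
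\end{proof}

\section{Final Remarks and Open Problems}

The assumption that one vertex lies in many pairs was used only to ensure that $k>172n$ and to obtain~\eqref{eq:surplus}. Lemma~\ref{lem:assign}, which deals exactly with the cuts separating the hubs, applies as soon as $\tau<k/1032$. Lemma~\ref{lem:hubs} needs no assumption on the terminals at all. However, when every terminal lies in few pairs, its surplus no longer covers the forest and the five paths that we delete. To go further by this method one would have to choose these edges so that few of them cross any set for which Lemma~\ref{lem:hubs} is nearly tight. This suggests the following step towards Conjecture~\ref{conj}.

\begin{problem}
Show that there is $c>0$ such that, for odd $k$, any $k$ pairs with at most $ck$ terminals in a $k$-edge-connected graph have a linkage.
\end{problem}

We also do not know whether Corollary~\ref{cor} holds under Okamura's weaker hypothesis, in which only the two vertices of each pair are assumed to be joined by $k$ edge-disjoint paths.

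\begin{thebibliography}{99}
\bibitem{AR} A.~Assem and R.~B. Richter, Edge-disjoint linkage in infinite graphs, arXiv:2504.00940.
\bibitem{CS} L.~Csaba, R.~J. Faudree, A.~Gy\'arf\'as, J.~Lehel and R.~H. Schelp, Networks communicating for each pairing of terminals, \emph{Networks} 22 (1992), 615--626.
\bibitem{Fr} A.~Frank, On a theorem of Mader, \emph{Discrete Math.} 101 (1992), 49--57.
\bibitem{GMPS} A.~Gir\~ao, G.~M\'esz\'aros, K.~Popielarz and R.~Snyder, On the maximum degree of path-pairable planar graphs, arXiv:1705.06068.
\bibitem{HKS} T.~Hirata, K.~Kubota and O.~Saito, A sufficient condition for a graph to be weakly $k$-linked, \emph{J. Combin. Theory Ser. B} 36 (1984), 85--94.
\bibitem{Hu} A.~Huck, A sufficient condition for graphs to be weakly $k$-linked, \emph{Graphs Combin.} 7 (1991), 323--351.
\bibitem{JLS} G.~Joret, W.~Lochet and M.~T. Seweryn, Edge separators for graphs excluding a minor, \emph{Electron. J. Combin.} 30(4) (2023).
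\bibitem{KY} H.~A. Kierstead and D.~Yang, Orderings on graphs and game coloring number, \emph{Order} 20 (2003), 255--264.
\bibitem{LS} M.~Laso\'n and M.~Sulkowska, Modularity of minor-free graphs, \emph{J. Graph Theory} 102 (2023), 728--736.
\bibitem{Ma} W.~Mader, A reduction method for edge-connectivity in graphs, \emph{Ann. Discrete Math.} 3 (1978), 145--164.
\bibitem{NO} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez, \emph{Sparsity: Graphs, Structures, and Algorithms}, Springer, 2012.
\bibitem{Ok1} H.~Okamura, Paths and edge-connectivity in graphs III. Six-terminal $k$ paths, \emph{Graphs Combin.} 3 (1987), 159--189.
\bibitem{Ok2} H.~Okamura, Every $4k$-edge-connected graph is weakly $3k$-linked, \emph{Graphs Combin.} 6 (1990), 179--185.
\bibitem{RW} B.~Rothschild and A.~Whinston, Feasibility of two commodity network flows, \emph{Oper. Res.} 14 (1966), 1121--1129.
\bibitem{Sch} A.~Schrijver, Short proofs on multicommodity flows and cuts, \emph{J. Combin. Theory Ser. B} 53 (1991), 32--39.
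\bibitem{Th} C.~Thomassen, 2-linked graphs, \emph{European J. Combin.} 1 (1980), 371--378.
\bibitem{Zhu} X.~Zhu, Colouring graphs with bounded generalized colouring number, \emph{Discrete Math.} 309 (2009), 5562--5568.
\end{thebibliography}
\end{document}
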